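# Optimal causal inference in continuous time from equally spaced visits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treatments and confounders change between study visits, so discrete-time causal methods are biased even when there is no unmeasured confounding in continuous time. We determine how much of this bias is unavoidable, for sustained treatment regimes and non-Markov multistate confounders. Let the covariate and outcome mechanisms have Hölder smoothness $\alpha$, and let the hazard of leaving the regime have smoothness $\beta$. Then $K$ equally spaced visits determine the counterfactual mean up to a worst-case error of exact order $K^{-\kappa}$, where $\kappa=\min\{\alpha+\beta,1+\alpha,1+\beta\}$. The usual g-formula attains only $K^{-\min(\kappa,1)}$. Richardson extrapolation over nested subgrids attains the optimal order, even if lapses in treatment between visits go undetected. We also construct an estimator with the same asymptotic variance as under continuous monitoring, and we obtain the minimax trade-off between subjects and visits.

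## 1 Introduction

Longitudinal causal analyses usually treat the study visits as the only times at which anything happens. In practice a patient may deteriorate between two visits and stop treatment in response. The event that prompted the decision is then missing from the preceding record, and the discrete-time g-formula does not equal the causal quantity of interest. Enrolling more subjects does not reduce this error.

Zhang, Joffe and Small (2011) formalized the difficulty. Sun and Crawford (2023) computed the bias in a linear Markov model, and listed among their open questions the nonlinear and non-Markov cases and the trade-off between subjects and measurements. Behind both lies the question of how accurately *any* method can recover the effect from a given number of visits. We answer it for multistate processes.

**Problem setup.** Consider a sustained regime on $[0,1]$, such as "never discontinue treatment". Let $L=(L(t))_{0\le t\le1}$ and $Y\in[0,1]$ be the covariate path and outcome under the regime, and let $D$ be the time at which the subject first leaves it. The actual covariates equal $L$ until time $D$, and the actual outcome is $Y$ if $D>1$. The target is $\theta:=\mathbb EY$. Mean estimation under informative dropout has the same form.

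The process $L$ jumps along the edges of a directed graph without loops on a countable set. A path consists of a walk $\ell=(\ell_0,\dots,\ell_m)$ and jump times in $\mathbb S_m:=\{0\le t_1\le\dots\le t_m\le1\}$. Besides the law of $L(0)$, the model is described by three families of functions:

- $a_\ell(t_1,\dots,t_m)$ is the intensity of jumping to $\ell_m$ at time $t_m$, given the preceding states and jump times.
- $\mu_\ell(t_1,\dots,t_m)$ is the mean of $Y$ given the complete path.
- $\lambda_\ell(t_1,\dots,t_m,t)$ is the hazard of $D$ at time $t$, given the path up to $t$. Its value along the path is written $\lambda(t)$.

For $\nu>0$, the Hölder norm $\|f\|_\nu$ is the least constant that bounds all partial derivatives of order less than $\nu$ and the $(\nu-\lceil\nu\rceil+1)$-Hölder constants, in $\ell_1$ distance, of those of order $\lceil\nu\rceil-1$. Fix $\alpha,\beta>0$ and a constant $B$ that is large enough in terms of $(\alpha,\beta)$.

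**Assumption 1 (Continuous-time model).**
(a) Ignorability: $\mathbb P(D>t\mid L,Y)=G(t):=\exp\{-\int_0^t\lambda(x)\,dx\}$ for $t\le1$.
(b) Bounded rates: out-degrees are at most $B$, $a_\ell\in[1/B,B]$, and $\lambda_\ell\in[0,B]$.
(c) Smoothness: $\|a_\ell\|_\alpha$, $\|\mu_\ell\|_\alpha$ and $\|\lambda_\ell\|_\beta$ are at most $B^{m+1}$ for every walk with $m$ steps.

Let $\mathcal P$ be the class of all such laws, on all such graphs. It allows dependence on the entire history, absorbing states, and an unbounded number of jumps.

Visits occur at times $k\Delta$, where $\Delta=1/K$ and $0\le k\le K$. Put $R_k:=\mathbb 1\{D>k\Delta\}$, and call $H_k:=(L(0),L(\Delta),\dots,L(k\Delta))$ the *record*. We observe $n$ independent copies of
$$O_K:=\big((R_k,R_kH_k)_{k\le K},\,R_KY\big).$$
Thus jump times are not observed, and neither are states entered and left between visits. The discrete-time g-formula, inverse probability weighting and their doubly robust combinations all estimate
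$$\theta_K:=\mathbb E\Big[\frac{R_KY}{\Pi_K}\Big],\qquad \Pi_k:=\prod_{j<k}\pi_j,\qquad \pi_k:=\mathbb P(R_{k+1}=1\mid R_k=1,H_k).$$

**Our contribution.** Define
$$\kappa:=\min\{\alpha+\beta,\;1+\alpha,\;1+\beta\}.$$

- *Identification.* The set of values of $\theta$ compatible with the law of $O_K$ has worst-case diameter of exact order $K^{-\kappa}$ (Section 3). A fixed linear combination of $\theta_K,\theta_{K/2},\theta_{K/4},\dots$ attains this accuracy. The lower bound persists if $D$ is recorded exactly, and the upper bound persists if only the current treatment is recorded at each visit.
- *Estimation.* Under a product-rate condition on the discrete-time nuisance estimates, $K\gg n^{1/(2\kappa)}$ visits suffice for efficient root-$n$ inference, and no method can manage with fewer (Section 4). For Lipschitz mechanisms this is $K\gg n^{1/4}$, whereas the standard analysis needs $K\gg n^{1/2}$. For processes with fewer than $2\kappa$ jumps, we prove that the minimax risk has order $n^{-1/2}+K^{-\kappa}$, with no condition on nuisance estimates.

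## 2 Background and Related Works

The g-formula (Robins, 1986) and its doubly robust estimators (Bang and Robins, 2005; Luedtke et al., 2017) apply when treatment can change only at recorded times; see Hernán et al. (2009). Continuous-time methods remove this restriction by using the complete event history (Lok, 2008; Røysland, 2011; Rytgaard et al., 2022; Ohlendorff et al., 2026). Our setting lies between the two: decisions are made in continuous time, but the history is only sampled.

In this setting, Zhang et al. (2011) give conditions under which g-estimation remains consistent in a rank-preserving structural model. They assume that cumulative treatment is observed, and leave the other case aside. Sun and Crawford (2023) obtain the bias of the g-formula for a linear stochastic differential equation and prove that it vanishes as $K\to\infty$. They also propose comparing the estimates on the full and halved grids as a heuristic diagnostic. Numerical studies show that the bias can be substantial (Ferreira Guerra et al., 2020; Penning de Vries and Groenwold, 2022). These works do not give a rate that is optimal among all methods. Table 1 compares the standard and optimal rates proved below.

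**Table 1.** Worst-case identification error over $\mathcal P$.

| Smoothness | Discrete-time g-formula | Best possible |
|---|---|---|
| $\alpha+\beta\le1$ | $K^{-(\alpha+\beta)}$ | $K^{-(\alpha+\beta)}$ |
| $\alpha+\beta>1$ and $\alpha\vee\beta\le1$ | $K^{-1}$ | $K^{-(\alpha+\beta)}$ |
| $\alpha\vee\beta>1$ | $K^{-1}$ | $K^{-1-(\alpha\wedge\beta)}$ |

For a treatment given at one time, the analogous error from binning a variable has been studied by Cochran (1968) and Liu (2026), and by Ou and Nabi (2026), who also propose a correction. Here the number of binned variables is random and unobserved, and the grid also defines the treatment.

Three of our tools are classical. Extrapolation in the mesh is due to Richardson and Gaunt (1927), and Talay and Tubaro (1990) justified it for discretized diffusions. Remainders that are products of two errors are standard in doubly robust estimation. Perturbing two nuisance functions by aligned bumps is familiar from Robins et al. (2009). Our main technical step is an expansion of $\theta_K$ whose remainder can be a full order smaller than the smoothness of the rougher mechanism.

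## 3 Optimal Identification

### 3.1 An extrapolated g-formula

**A product representation of the bias.** Let $V(t):=\mathbb E[Y\mid L(x),x\le t]$, $V_k:=V(k\Delta)$ and $G_k:=G(k\Delta)$. The rate of leaving the regime during the interval after visit $k$ is
$$\rho_k:=\frac{1-G_{k+1}/G_k}{\Delta}\quad\text{given the path,}\qquad \bar\rho_k:=\frac{1-\pi_k}{\Delta}=\frac{\mathbb E[G_k\rho_k\mid H_k]}{\mathbb E[G_k\mid H_k]}\quad\text{given the record.}$$
Both lie in $[0,B]$, and $\pi_k\in[e^{-B\Delta},1]$.

**Theorem 3.1 (Bias representation).** *Let Assumption 1 hold. For any bounded functions $\bar V_k$ of $H_k$,*
$$\theta_K-\theta=\Delta\sum_{k=0}^{K-1}\mathbb E\Big[\frac{G_k}{\Pi_{k+1}}(\bar\rho_k-\rho_k)(V_{k+1}-\bar V_k)\Big].\tag{3.1}$$

Identity (3.1) separates two sources of bias. Usually the record reveals all earlier jumps and locates each to within $\Delta$. The two differences are then of orders $\Delta^{\beta\wedge1}$ and $\Delta^{\alpha\wedge1}$, for suitable $\bar V_k$. With probability $O(\Delta)$, however, a jump falls in the current interval or two jumps share an earlier one, and neither difference need be small. This produces a bias of order $\Delta$ however smooth the mechanisms are. We show that this part of the bias varies regularly with $\Delta$, so that it can be removed.

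**Removing the leading terms.** Fix an integer $r\ge\kappa$ and let $K$ be a multiple of $2^{r-1}$. Keeping every $2^j$th visit turns $O_K$ into $O_{K/2^j}$. Hence
$$\theta_K^{(r)}:=\sum_{j=0}^{r-1}\omega_j\,\theta_{K/2^j},\qquad \omega_j:=\prod_{0\le i<r,\ i\ne j}\frac{2^i}{2^i-2^j},$$
is a functional of the observed law. By Lagrange interpolation,
$$\sum_j\omega_j=1,\qquad\sum_j\omega_j2^{ij}=0\quad(1\le i<r).\tag{3.2}$$
For example, $\theta_K^{(2)}=2\theta_K-\theta_{K/2}$. Only an upper bound on $\kappa$ is needed.

### 3.2 Theoretical properties of the extrapolated g-formula

Constants $c,C>0$ depend only on $(\alpha,\beta,B,r)$.

**Theorem 3.2 (Expansion).** *For each law in $\mathcal P$ there are numbers $c_i$, not depending on $K$ and with $|c_i|\le C$, such that for all $K\ge1$,*
$$\Big|\theta_K-\theta-\sum_{1\le i<\kappa}c_iK^{-i}\Big|\le CK^{-\kappa}.$$
*Consequently $|\theta_K^{(r)}-\theta|\le CK^{-\kappa}$ whenever $2^{r-1}$ divides $K$.*

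Let $\mathcal W_K$ be the supremum of $|\theta(P)-\theta(P')|$ over pairs $P,P'\in\mathcal P$ that give $O_K$ the same law. Define $\mathcal W_K^+\le\mathcal W_K$ in the same way for the richer data $O_K^+$. These data also reveal $D\wedge1$, the sequence of jumps before $D\wedge1$, and the interval containing each of these jumps.

**Theorem 3.3 (Sharpness).**

*(a) For all $K$, $\mathcal W_K\ge\mathcal W_K^+\ge cK^{-\kappa}$. If $2^{\lceil\kappa\rceil-1}$ divides $K$, then also $\mathcal W_K\le CK^{-\kappa}$.*

*(b) If $\alpha\vee\beta\ge1$, the bound $\mathcal W_K\ge cK^{-\kappa}$ already holds among two-state Markov models.*

*(c) For all $K$, $\sup_{\mathcal P}|\theta_K-\theta|\asymp K^{-(\kappa\wedge1)}$.*

The standard g-formula is therefore rate optimal exactly when $\alpha+\beta\le1$. By part (b), once either mechanism is Lipschitz, a Markov assumption does not improve the rate.

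So far any departure from the regime is known by the next visit. If only the current treatment is recorded, a subject can leave the regime and return unnoticed. Let $A(t)\in\{0,1\}$ indicate being off the regime, with $A(0)=0$ and first switch at $D$. Let $\tilde L$ and $\tilde Y\in[0,1]$ be the actual covariates and outcome.

**Assumption 2 (Dynamics after departure).** After $D$, the pair $(A,\tilde L)$ changes one coordinate at a time, and $\tilde L$ moves along the same graph. All intensities lie in $[0,B]$. After any sequence of $m$ jumps and switches, these intensities and the conditional mean of $\tilde Y$ have $(\alpha\wedge\beta)$-Hölder norm at most $B^{m+1}$ in their time arguments.

Let $\tilde\theta_K$ be the analogue of $\theta_K$ computed from $\tilde L$, $\tilde Y$ and $\tilde R_k:=\mathbb 1\{A(j\Delta)=0\text{ for all }j\le k\}$.

**Theorem 3.4 (Undetected lapses).** *Under Assumptions 1 and 2, Theorem 3.2 holds for $\tilde\theta_K$, with different coefficients $c_i$. The order $K^{-\kappa}$ remains optimal for data consisting of $\tilde Y$ and the values of $(A,\tilde L)$ at all visits.*

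## 4 Optimal Estimation

We return to the data $O_K$ and now account for sampling error.

### 4.1 An extrapolated doubly robust estimator

Define the nested regressions $\tau_K:=Y$ and $\tau_k:=\mathbb E[\tau_{k+1}\mid R_{k+1}=1,H_k]$, and the weights $w_k:=R_k/\Pi_k$. The usual doubly robust score is
$$\phi_K(\pi,\tau):=w_KY-\sum_{k=0}^{K-1}(w_{k+1}-w_k)\tau_k.\tag{4.1}$$
We combine it with cross-fitting (Chernozhukov et al., 2018).

**Algorithm 1 (The extrapolated estimator).**

1. Split the subjects into a fixed number of folds of comparable size.
2. For each fold and each grid $K/2^j$, $0\le j<r$, estimate $(\pi_k,\tau_k)_k$ from the other folds.
3. Evaluate (4.1) with these estimates to obtain a score $\hat\phi_{ij}$ for subject $i$ on grid $j$, and set $\hat\phi_i:=\sum_j\omega_j\hat\phi_{ij}$.
4. Return $\hat\theta:=n^{-1}\sum_i\hat\phi_i$ and $\hat\sigma^2:=n^{-1}\sum_i(\hat\phi_i-\hat\theta)^2$.

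The algorithm repeats a discrete-time analysis $r$ times. It fits no continuous-time model.

### 4.2 Theoretical properties of the extrapolated estimator

We let $K\to\infty$ with $n$, and allow the law in $\mathcal P$ to change with $n$. Write $\|\cdot\|$ for the $L_2$ norm over a new subject, and set $\epsilon_{\pi,k}:=\|\hat\pi_k-\pi_k\|/\Delta$ and $\epsilon_{\tau,k}:=\|\hat\tau_k-\tau_k\|$.

**Assumption 3 (Nuisance estimates).** On each grid and fold, $\hat\pi_k\in[e^{-B\Delta},1]$, $\hat\tau_k\in[0,1]$, and
$$\Delta\sum_k(\epsilon_{\pi,k}+\epsilon_{\tau,k})=o_p(1),\qquad\Delta\sum_k\epsilon_{\pi,k}\epsilon_{\tau,k}=O_p(\mathcal R_n).$$

Under continuous monitoring, the nonparametric efficient influence function is $\phi^*-\theta$ (Robins and Rotnitzky, 1992), where
$$\phi^*:=\frac{\mathbb 1\{D>1\}Y}{G(1)}+\int_0^1\frac{V(t)}{G(t)}\big[d\mathbb 1\{D\le t\}-\mathbb 1\{D>t\}\lambda(t)\,dt\big].$$

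**Theorem 4.1 (Efficient inference).** *Under Assumptions 1 and 3,*
$$\hat\theta-\theta=\frac1n\sum_{i=1}^n(\phi_i^*-\theta)+o_p(n^{-1/2})+O_p(\mathcal R_n+K^{-\kappa}).$$
*If $\mathcal R_n+K^{-\kappa}=o(n^{-1/2})$ and $\sigma^2:=\operatorname{Var}\phi^*$ is bounded away from zero, then $\hat\sigma^2/\sigma^2\to1$ in probability and $\sqrt n(\hat\theta-\theta)/\hat\sigma\rightsquigarrow\mathcal N(0,1)$.*

The scores on all $r$ grids share one limit, so extrapolation has no first-order variance cost. The condition on $K$ is necessary. If it fails, then along a subsequence Theorem 3.3 gives indistinguishable laws whose targets differ by at least a constant times $n^{-1/2}$. No estimator has a centered normal limit at rate $\sqrt n$ under both.

The next result needs no assumption on nuisance estimates. Let $\mathcal P_M\subset\mathcal P$ consist of the laws with a nonrandom initial state and at most $M\ge1$ jumps.

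**Theorem 4.2 (Minimax risk).** *Let $\kappa>M/2$. For all $n\ge1$ and all powers of two $K$,*
$$\inf_{\check\theta}\ \sup_{\mathcal P_M}\ \mathbb E|\check\theta-\theta|\asymp n^{-1/2}+K^{-\kappa},$$
*where the infimum is over all estimators based on $n$ copies of $O_K$, and the constants may also depend on $M$.*

The rate is attained by extrapolating inverse probability weighted estimators whose weights are empirical frequencies. For the illness–death model, $M=2$ and the condition reads $\alpha+\beta>1$, which is the whole range in which extrapolation helps.

**Remark 1 (Allocating a budget).** Suppose $nK\le N$ follow-up measurements can be afforded. In the setting of Theorem 4.2, the best design has $K\asymp N^{1/(2\kappa+1)}$, and its risk has order $N^{-\kappa/(2\kappa+1)}$.

## 5 Numerical Illustration

Let $L$ jump from state 0 to an absorbing state 1 at rate 1. Let the departure hazards in these states be 1 and 2, and let $Y=L(1)$. Then $\theta=1-e^{-1}$ and $\theta_K=1-(1+1/K)^{-K}$, as shown in Section A.2. Table 2 is computed from these formulas. With four follow-up visits and three grids, the error is already smaller than that of the standard analysis with 32 visits.

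**Table 2.** The population error $\theta-\theta_K^{(r)}$.

| | $K=4$ | $K=8$ | $K=16$ | $K=32$ |
|---|---|---|---|---|
| $r=1$ (standard) | $4.2\times10^{-2}$ | $2.2\times10^{-2}$ | $1.1\times10^{-2}$ | $5.7\times10^{-3}$ |
| $r=2$ | $6.9\times10^{-3}$ | $2.0\times10^{-3}$ | $5.5\times10^{-4}$ | $1.4\times10^{-4}$ |
| $r=3$ | $2.2\times10^{-3}$ | $3.9\times10^{-4}$ | $5.9\times10^{-5}$ | $8.3\times10^{-6}$ |

## 6 Discussion

When $\alpha+\beta>1$, the leading bias of the discrete-time g-formula can be removed using the same data, and an error of order $K^{-\kappa}$ is what no method can remove. Theorem 3.2 also justifies the diagnostic of Sun and Crawford (2023) in this range, since $\theta_{K/2}-\theta_K$ equals the bias of $\theta_K$ up to $o(1/K)$.

Our results concern sustained regimes, jump covariates and equally spaced visits. They do not cover diffusion covariates or irregular visits. We have also not determined the minimax sampling risk when $M\ge2\kappa$, although Theorems 3.2–3.4 and 4.1 apply there.

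---

# Supplementary Material

Section A proves the identification results, and Section B proves the estimation results.

**Notation.** Put $s:=\alpha\wedge\beta$. Then $\kappa=(\alpha\wedge1)+(\beta\wedge1)$ if $s\le1$, and $\kappa=s+1$ if $s>1$. In both cases $\kappa\le s+1$. A *cell* is an interval $(k\Delta,(k+1)\Delta]$, labelled by its left endpoint. Constants may change from line to line, and polynomial factors in $m$ are absorbed into $C^{m+1}$.

## A Proofs of the identification results

### A.1 Auxiliary lemmas

We condition on $L(0)$ in the lemmas and upper bounds. This leaves $\pi_k$ and $\tau_k$ unchanged. All bounds are uniform in $L(0)$, so they can be averaged afterwards.

**Arrays.** An *array of dimension $p$* is a sequence $F=(F_K)_{K\ge1}$ of functions on the lattices
$$\{u\in(\Delta\mathbb Z)^p:0\le u_1<\dots<u_p<1\}.$$
For $\nu\le0$, let $|F|_\nu:=\sup_{K,u}\Delta^{-\nu}|F_K(u)|$. For $\nu>0$, define recursively
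$$|F|_\nu:=\|f\|_\nu+|F'|_{\nu-1}\quad\text{if}\quad F=f+\Delta F',$$
where $f$ is a function on $\mathbb S_p$ that does not depend on $K$. The norm is infinite if no such decomposition has finite norms. The *leading coefficient* $f$ is unique, because it is the limit of $F_K$ at rational points. In dimension zero, a bound on $|F|_\nu$ is an expansion in powers of $\Delta$ with bounded coefficients and remainder $O(\Delta^\nu)$.

**Lemma A.1.** *Let $F,\tilde F$ have dimension $p$, let $\nu>0$, and let $C$ depend only on $\nu$.*

*(a) The norm satisfies the triangle inequality for sums and for integrals over a parameter. Also $|\Delta F|_\nu=|F|_{\nu-1}$, and $|F|_{\nu'}\le C^{p+1}|F|_\nu$ for $\nu'\le\nu$. If $|F_K|\le b\Delta^\nu$ for all $K$, then $|F|_\nu\le b$.*

*(b) $|F\tilde F|_\nu\le C^{p+1}|F|_\nu|\tilde F|_\nu$. In particular $|\Delta^jF|_\nu\le C^{p+1}|F|_\nu$ for all integers $j\ge0$.*

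*(c) Suppose $F$ takes values in a closed interval on which a smooth function $g$ and its first $\lceil\nu\rceil$ derivatives are bounded by $b$. Then $|g(F)|_\nu\le C^{p+1}b(1+|F|_\nu)^C$.*

*(d) Let $\iota:\{1,\dots,m\}\to\{1,\dots,p\}$ be nondecreasing, and let $v\in[0,1]^m$ be nondecreasing on each level set of $\iota$. Write $u_\iota=(u_{\iota(i)})_{i\le m}$. For $f$ on $\mathbb S_m$, the array $f(u_\iota+\Delta v)$ has leading coefficient $f(u_\iota)$ and norm at most $C^{m+p+1}\|f\|_\nu$.*

*(e) Let $\mathsf SF$ be $\Delta$ times the sum of $F$ over one coordinate, the others being fixed. Then $|\mathsf SF|_\nu\le C^{p+1}|F|_\nu$.*

*(f) Let $\mathsf TF:=\Delta^p\sum_uF(u)$. Then $|\mathsf TF|_\nu\le b_{\nu,p}|F|_\nu$, where $\sum_pb_{\nu,p}x^p<\infty$ for every $x>0$.*

*Parts (e) and (f) also hold for $\nu\le0$.*

For a walk $\ell$ with $m$ steps and $(t,x)\in\mathbb S_{m+1}$, let $q_\ell(t,x)$ be the density of the path $(\ell,t)$ on $[0,x]$. Let $G_\ell(t,x)$ and $V_\ell(t,x)$ be the values of $G(x)$ and $V(x)$ on that path.

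**Lemma A.2.** *The norms $\|q_\ell\|_\alpha$, $\|V_\ell\|_\alpha$ and $\|G_\ell\|_\beta$ are at most $C^{m+1}$, and $q_\ell\ge c^{m+1}$.*

**Patterns.** Fix $k<K$, put $z=k\Delta$, and consider the path on $[0,z+\Delta]$. Call $(z,z+\Delta]$ the *current* cell. The *pattern* $\gamma$ of the path consists of:

- its walk $\ell$, with $m$ steps;
- the numbers $n_1,\dots,n_p\ge1$ of jumps in the successive occupied cells before $z$;
- the number $n_0\ge0$ of jumps in the current cell.

Given $\gamma$, the path is determined by the occupied cells $u_1<\dots<u_p<z$ and the relative positions of the jumps within their cells,
$$v\in\mathbb S_\gamma:=\mathbb S_{n_1}\times\dots\times\mathbb S_{n_p}\times\mathbb S_{n_0}.$$
The pattern is *simple* if $m=p$, that is, if $n_1=\dots=n_p=1$ and $n_0=0$.

Let $Z_k$ be a function of this path, defined for all $K$ and $k$. For fixed $(\gamma,v)$ it is an array $Z$ in $(u,z)$, of dimension $p+1$. We call $Z$ *regular* if $|Z|_s\le C^{m+1}$ for all $(\gamma,v)$. By Lemma A.1, the sum and product of two regular variables are regular. We write $q$ for $q_\ell(t,z+\Delta)$.

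**Lemma A.3.** *Let $0\le\nu\le s+1$, and suppose $|qZ|_\nu\le C^{m+1}$ for all $(\gamma,v)$. Then $|\Delta\sum_k\mathbb EZ_k|_\nu\le C$. If $Z$ also vanishes on simple patterns, then $|\sum_k\mathbb EZ_k|_\nu\le C$.*

**Records.** A value $h$ of $H_k$ is described by $z$, its *type* $\eta=(\eta_0,\dots,\eta_d)$, and the cells $y_1<\dots<y_d<z$ across which the recorded state changes. Here $\eta$ lists the recorded states with consecutive repeats removed. Let $\delta_i$ be the length of a shortest walk from $\eta_{i-1}$ to $\eta_i$, and let $m_\eta:=\sum_i\delta_i$. For fixed $\eta$, define an array in $(y,z)$ by
$$\mathcal AZ:=\Delta^{-m_\eta}\Big(\prod_i\delta_i!\Big)\,\mathbb E[Z_k\mathbb 1\{H_k=h\}].$$

Every pattern determines a type. An occupied cell before $z$ is *visible* if the recorded state changes across it, and *hidden* otherwise. If there are $j$ hidden cells, the *surplus* of the pattern is $e:=m-m_\eta-j$. The $i$th visible cell contributes its number of jumps minus $\delta_i$, a hidden cell contributes its number of jumps minus one, and the current cell contributes $n_0$. A hidden cell contains at least two jumps because the graph has no loops. Hence $e\ge j$.

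**Lemma A.4.** *Let $i\in\{0,1,2\}$. If $Z$ is regular and vanishes on patterns with $e<i$, then $|\Delta^{-i}\mathcal AZ|_s\le C^{m_\eta+1}$. Moreover, $\mathcal AG\ge c^{m_\eta+1}$, where $G$ stands for the variable $G_k$.*

From now on, set $\bar V_k:=V_\eta(y,z)$ if $\eta$ is a walk, and $\bar V_k:=0$ otherwise.

**Lemma A.5.** *The variables $q$, $G_k$, $\rho_k$, $V_{k+1}$, $\bar V_k$, $\bar\rho_k$ and $1/\Pi_{k+1}$ are regular. On simple patterns, for $x\in[z,z+\Delta]$,*
$$|\bar\rho_k-\rho_k|+|\bar\rho_k-\lambda(x)|\le C^{m+1}\Delta^{\beta\wedge1},\qquad|V(x)-\bar V_k|\le C^{m+1}\Delta^{\alpha\wedge1}.\tag{A.1}$$

### A.2 Proofs of the results in Section 3

*Proof of Theorem 3.1.* Let $W_k:=G_k/\Pi_k$, which is a function of the path up to $k\Delta$. Assumption 1(a) gives $\theta_K=\mathbb E[W_KV_K]$, while $\theta=\mathbb E[W_0V_0]$. Since $V$ is a martingale,
$$\theta_K-\theta=\sum_k\mathbb E[(W_{k+1}-W_k)V_{k+1}].$$
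Now $W_{k+1}-W_k=\Delta G_k(\bar\rho_k-\rho_k)/\Pi_{k+1}$. This has conditional mean zero given $H_k$, so $\bar V_k$ may be subtracted from $V_{k+1}$. ∎

*Proof of Theorem 3.2.* Let $Z_k$ be the variable inside the expectation in (3.1). Split it into its parts on nonsimple and simple patterns. Both parts are regular by Lemma A.5.

By Lemma A.3, the nonsimple part contributes $\Delta F$ with $|F|_s\le C$. Since $\kappa\le s+1$, we have $|\Delta F|_\kappa\le C$.

On simple patterns we claim that $|qZ|_\kappa\le C^{m+1}$. If $s\le1$, then (A.1) gives $|qZ|\le C^{m+1}\Delta^\kappa$ pointwise, and Lemma A.1(a) applies. Suppose $s>1$. The arrays $\bar\rho_k-\rho_k$ and $V_{k+1}-\bar V_k$ are regular, and their leading coefficients vanish by (A.1). Each is therefore $\Delta$ times an array whose norm of order $s-1$ is at most $C^{m+1}$. By Lemma A.1(b), $qZ=\Delta^2F$ with $|F|_{s-1}\le C^{m+1}$. Thus $|qZ|_{s+1}\le C^{m+1}$, which is the claim.

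Lemma A.3 now gives $|\theta_K-\theta|_\kappa\le C$. Both contributions tend to zero, the second by (A.1) and Lemma A.3 with $\nu=0$. Hence the leading coefficient is zero, and we obtain the stated expansion. The bound for $\theta_K^{(r)}$ follows from (3.2). ∎

*Proof of Theorem 3.3.* The upper bounds follow from Theorem 3.2. For the lower bounds, fix a smooth $\xi\ge0$ with compact support in $(0,1)$ and integral one, and put $\zeta:=-\xi'$. Let $\varepsilon>0$ be a small constant.

*(a)* Since $O_K^+$ is a function of $O_{8K}^+$, we may assume that $8$ divides $K$. Use the graph $0\to1$, started at 0, with jump intensity $1/(2-t)$. The jump time $U$ has density $1/2$ on $[0,1]$. Let $Y$ be Bernoulli with mean $\mu(U)$ if there is a jump, and with mean $1/2$ otherwise. Then $\theta=\frac14+\frac12\int_0^1\mu$.

Fix a smooth $g$ that vanishes on $[0,1/2]$ and has $g(1)=1$. For $\psi$ supported in $[0,1/2]$, define
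$$G(t)=1-t/2+g(t)\psi(U),$$
with $\psi(U)=0$ if there is no jump. The last term vanishes for $t\le U$. So the departure hazard is $1/(2-t)$ before the jump and $-\partial_t\log G(t)$ after it. Assumption 1 holds provided that $\|\psi\|_\beta$ is small, $\mu\in[0,1]$ and $\|\mu\|_\alpha\le B$.

The subdensity of a departure at time $t$, preceded by a jump in cell $I$, is
$$\tfrac12\int_{I\cap[0,t]}\{\tfrac12-g'(t)\psi(u)\}\,du.$$
It depends on $\psi$ only through $\int_I\psi$, because $g'(t)=0$ for $t\le1/2$. Events with no jump before $D\wedge1$ involve neither $\psi$ nor $\mu$. Since $G(1)=1/2+\psi(U)$, the law of $O_K^+$ is determined by the numbers
$$\int_I\psi\quad\text{and}\quad\int_I(\tfrac12+\psi)\mu,\qquad I\text{ a cell}.\tag{A.2}$$

Let $J=[1/8,3/8]$. Define $\xi_K(u)=\xi(Ku-k)$ and $\zeta_K(u)=\zeta(Ku-k)$ on each cell $(k\Delta,(k+1)\Delta]\subset J$, and set both to zero elsewhere. Their $\nu$-Hölder norms are $O(\Delta^{-\nu})$. On each cell $I\subset J$, for smooth $f$,
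$$\int_I\xi_K=\Delta,\qquad\int_I\zeta_K=\int_I\zeta_K\xi_K=0,\qquad\int_I\zeta_Kf=\Delta\int_I\xi_Kf'.$$
We give three pairs of admissible choices, $(\psi_0,\mu_0)$ and $(\psi_1,\mu_1)$, that agree in (A.2).

*Order $\Delta^{\alpha+\beta}$.* With $b=\int\zeta^2$, take
$$\psi_0=\psi_1=\varepsilon\Delta^\beta\zeta_K,\qquad\mu_0=\tfrac12,\qquad\mu_1=\tfrac12+\varepsilon\Delta^\alpha(\zeta_K-2b\varepsilon\Delta^\beta\xi_K).$$
For $I\subset J$ we have $\int_I(\frac12+\psi_0)(\mu_1-\mu_0)=\varepsilon^2\Delta^{1+\alpha+\beta}(b-b)=0$. The targets differ by $b\varepsilon^2\Delta^{\alpha+\beta}/4$.

*Order $\Delta^{1+\alpha}$.* Let $\psi_0=\psi_1$ be $\varepsilon$ times a fixed smooth function that is supported in $[0,1/2]$ and equals $u$ on $J$. Take
$$\mu_0=\tfrac12,\qquad\mu_1=\tfrac12+\frac{\varepsilon\Delta^\alpha\zeta_K}{1/2+\psi_0}.$$
The numbers (A.2) agree. The targets differ by $\frac12\varepsilon^2\Delta^{1+\alpha}\int_J\xi_K(u)(\frac12+\varepsilon u)^{-2}du\ge c\Delta^{1+\alpha}$.

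*Order $\Delta^{1+\beta}$.* Fix a smooth nonzero $\chi\ge0$ supported in $J$. Take $\psi_0=0$, $\mu_0(u)=(1+u)/4$ and $\mu_1=\mu_0+\varepsilon\Delta^{1+\beta}\chi$. On each cell $I\subset J$, set $\psi_1=d_I\zeta_K$, where
$$d_I:=-\frac{\varepsilon\Delta^{1+\beta}\int_I\chi}{2\Delta\int_I\xi_K\mu_1'},$$
and set $\psi_1=0$ elsewhere. This choice makes (A.2) agree. Since $\mu_1'\ge1/8$, we have $|d_I|\le C\varepsilon\Delta^\beta$, so $\|\psi_1\|_\beta\le C\varepsilon$. The targets differ by $\frac12\varepsilon\Delta^{1+\beta}\int\chi$.

The largest of the three differences is at least $c\Delta^\kappa$.

*(b)* Keep the graph $0\to1$ and put $Y=L(1)$. Let the jump intensity $a$ and the departure hazards $\lambda_0,\lambda_1$ depend only on the current time. The law of $O_K$ is determined by the probabilities $p_{ij}$ of passing from state $i$ to state $j$ across each cell without departing. For $(a,\lambda_0,\lambda_1)=(1,1,2)$,
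$$p_{00}=p_{11}=e^{-2\Delta},\qquad p_{01}=\Delta e^{-2\Delta}.\tag{A.3}$$
Define $\Phi(t)=\varepsilon\Delta^{1+s}\xi(Kt-k)$ on the $k$th cell, for every $k$, and let $a^*:=1/\int_0^1e^{-\Phi}$. Then $\|\Phi'\|_s\le C\varepsilon$ and $a^*-1\asymp\varepsilon\Delta^{1+s}$. As the alternative, take
$$(a,\lambda_0,\lambda_1)=\begin{cases}(a^*+\Phi',\ 2-a^*,\ 2)&\text{if }\alpha\le\beta,\\(a^*,\ 2-a^*,\ 2-\Phi')&\text{if }\alpha>\beta.\end{cases}$$
Since $\Phi$ vanishes at the visits, $p_{00}$ and $p_{11}$ are unchanged. In both cases,
$$p_{01}=e^{-2\Delta}\int_Iae^{-\Phi}=e^{-2\Delta}a^*\int_Ie^{-\Phi}=\Delta e^{-2\Delta}.$$
The targets are $1-e^{-1}$ and $1-e^{-a^*}$. They differ by at least $c\Delta^{1+s}$, and $1+s=\kappa$ when $\alpha\vee\beta\ge1$.

*(c)* Under (A.3), a subject in state 0 who does not depart during a cell stays in state 0 with probability $1/(1+\Delta)$. Hence $\theta_K=1-(1+\Delta)^{-K}$ and $\theta-\theta_K\ge c\Delta$. Also $\sup_{\mathcal P}|\theta_K-\theta|\ge\mathcal W_K/2\ge c\Delta^\kappa$. ∎

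*Proof of Theorem 3.4.* Use patterns of the joint process $(A,\tilde L)$, with $m$ counting both jumps and switches. Types, visible cells and hidden cells are defined by the recorded values of $\tilde L$. The proof of Lemma A.2 bounds the $s$-Hölder norm of the joint path density by $C^{m+1}$. On $\{\tilde R_k=1\}$, every cell before $z$ contains an even number of switches, so every hidden cell still contains at least two events. The upper bound in Lemma A.4 therefore holds, with the same proof, for variables that vanish outside $\{\tilde R_k=1\}$.

Consider two such variables, both constant on each pattern:
$$Z^{(1)}:=\tilde R_k-R_k\ge0,\qquad Z^{(2)}:=(\tilde R_k-\tilde R_{k+1})-(R_k-R_{k+1}).$$
If $Z^{(1)}\ne0$, an earlier cell contains at least two switches, so $e\ge1$. If $Z^{(2)}\ne0$, then either the current cell contains at least two switches, or it contains a switch and $Z^{(1)}\ne0$. In both cases $e\ge2$. Thus $\Delta^{-1}\mathcal AZ^{(1)}$ and $\Delta^{-2}\mathcal AZ^{(2)}$ have norms of order $s$ at most $C^{m_\eta+1}$.

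Let $\tilde\pi_k$ and $\tilde\Pi_k$ be the quantities that define $\tilde\theta_K$, and put $\tilde\rho_k:=(1-\tilde\pi_k)/\Delta$. We have $\tilde\pi_k\ge e^{-B\Delta}$. Since $\mathcal AR_k=\mathcal AG$ and $\mathcal A(R_k-R_{k+1})=\Delta\bar\rho_k\mathcal AG$,
$$\frac{\tilde\rho_k-\bar\rho_k}{\Delta}=\frac{\Delta^{-2}\mathcal AZ^{(2)}-\bar\rho_k\Delta^{-1}\mathcal AZ^{(1)}}{\mathcal AG+\mathcal AZ^{(1)}}.$$
The right side has norm at most $C^{m_\eta+1}$. By Lemma A.1(b,c), the same is true of
$$\frac{\log\pi_k-\log\tilde\pi_k}{\Delta^2}=\frac{\tilde\rho_k-\bar\rho_k}{\Delta}\int_0^1\frac{dx}{(1-x)\pi_k+x\tilde\pi_k}.$$

Now use patterns of the whole path on $[0,1]$, with no current cell and no coordinate $z$. Summing over $k$ as in the proof of Lemma A.5 shows that $\log\Pi_K$ and $\Delta^{-1}\log(\Pi_K/\tilde\Pi_K)$ are regular on $\{\tilde R_K=1\}$. Both products lie in $[e^{-B},1]$, so $1/\tilde\Pi_K$ and $\Delta^{-1}(1/\tilde\Pi_K-1/\Pi_K)$ are regular too. Write
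$$\tilde\theta_K-\theta_K=\mathbb E\Big[R_KY\Big(\frac1{\tilde\Pi_K}-\frac1{\Pi_K}\Big)\Big]+\mathbb E\Big[\frac{(\tilde R_K-R_K)\tilde Y}{\tilde\Pi_K}\Big],$$
and replace the outcomes by their conditional means given the path.

For whole paths, identity (A.4) below holds with $\mathbb EZ$ on the left, and its right side is bounded as in Lemma A.3. The first integrand is $\Delta$ times a regular variable. The second is regular and vanishes unless $m-p\ge1$. Hence $|\Delta^{-1}(\tilde\theta_K-\theta_K)|_s\le C$, and Theorem 3.2 gives the expansion.

For optimality, use the laws in the proof of Theorem 3.3(a), with all intensities zero after $D$ and $\tilde Y=0$ on $\{D\le1\}$. The data are then a function of $O_K^+$. ∎

### A.3 Proofs of the auxiliary lemmas

*Proof of Lemma A.1.* We use induction on $\lceil\nu\rceil$. The Leibniz and chain rules give the corresponding bounds for Hölder norms, with constants polynomial in the dimension.

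(a) These statements follow by induction from the definition. Leading coefficients depend measurably on parameters because they are pointwise limits. Note that $|F|_0\le|F|_\nu$.

(b) Write $F\tilde F=f\tilde f+\Delta(F'\tilde f+F\tilde F')$. If $\nu\le1$, bound $\tilde f$ and $F$ by their suprema. Otherwise use (a) and the induction hypothesis. The last assertion holds because $|\Delta^j|_\nu=1$.

(c) The leading coefficient takes values in the same interval, and
$$g(F)=g(f)+\Delta F'\int_0^1g'\{(1-x)f+xF\}\,dx.$$
If $\nu\le1$, bound the integral by $b$. Otherwise apply the induction hypothesis to $g'$, and then (b).

(d) The segment from $u_\iota$ to $u_\iota+\Delta v$ lies in $\mathbb S_m$. For $\nu\le1$ the claim is the Hölder bound. For $\nu>1$, apply the induction hypothesis to the derivatives in
$$f(u_\iota+\Delta v)=f(u_\iota)+\Delta\sum_iv_i\int_0^1\partial_if(u_\iota+x\Delta v)\,dx.$$

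(e) For $\nu\le0$, note that the sum has at most $K$ terms. For $\nu>0$, the induction hypothesis handles $\mathsf S(\Delta F')=\Delta\mathsf SF'$, so it remains to treat $f$. Display only the summed coordinate $y$, and let $u_-$ and $u_+$ be its neighbors, with $u_+=1$ if it is the last coordinate. Then
$$\mathsf Sf=\int_{u_-}^{u_+}f(y)\,dy-\Delta\int_0^1f(u_-+x\Delta)\,dx-\Delta\mathsf SF'',\qquad F''(y):=\int_0^1\frac{f(y+x\Delta)-f(y)}{\Delta}\,dx.$$
For the first coordinate, take $u_-=0$ and omit the middle term. The substitution $y=u_-+x(u_+-u_-)$ shows that the first term has Hölder norm at most $C^{p+1}\|f\|_\nu$. Part (d) bounds the middle term and gives $|F''|_{\nu-1}\le C^{p+1}\|f\|_\nu$. The induction hypothesis then bounds the last term.

(f) For $\nu\le0$ take $b_{\nu,p}=1/p!$, and for $p=0$ take $b_{\nu,0}=1$. Otherwise the induction hypothesis handles $\Delta\mathsf TF'$. Partition $\mathbb S_p$ according to which coordinates share a cell:
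$$\int_{\mathbb S_p}f=\sum_{j=1}^p\ \sum_{\substack{n_1+\dots+n_j=p\\n_i\ge1}}\Delta^{p-j}\int_{\mathbb S_{n_1}\times\dots\times\mathbb S_{n_j}}\mathsf T[f(u_\iota+\Delta v)]\,dv,$$
where $\iota$ has level sets of sizes $n_1,\dots,n_j$. By (d), the term $j=p$ is $\mathsf Tf+\Delta\mathsf TF''$ for an array with $|F''|_{\nu-1}\le C^{p+1}\|f\|_\nu$. Every other term already contains a factor $\Delta$. Solving for $\mathsf Tf$ shows that we may take
$$b_{\nu,p}=C^{p+1}\Big\{\frac1{p!}+\sum_{j=1}^pb_{\nu-1,j}\sum_{\substack{n_1+\dots+n_j=p\\n_i\ge1}}\frac1{n_1!\cdots n_j!}\Big\}.$$
The double sum is the coefficient of $x^p$ in $\sum_jb_{\nu-1,j}(e^x-1)^j$, which is an entire function by induction. Hence $\sum_pb_{\nu,p}x^p$ is entire. ∎

*Proof of Lemma A.2.* Write $\ell_{0:i}=(\ell_0,\dots,\ell_i)$, $t_0=0$ and $t_{m+1}=x$. Then
$$q_\ell(t,x)=\prod_{i=1}^ma_{\ell_{0:i}}(t_1,\dots,t_i)\,\exp\Big\{-\sum_{i=0}^m\sum_{\ell'}\int_{t_i}^{t_{i+1}}a_{(\ell_{0:i},\ell')}(t_1,\dots,t_i,y)\,dy\Big\},$$
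where $\ell'$ ranges over the out-neighbors of $\ell_i$. The exponent lies in $[-B^2,0]$, which gives the lower bound.

After each integral is rescaled to $[0,1]$, the exponent has $\alpha$-Hölder norm at most $C^{m+1}$. In each Leibniz term for the product, at most $\lceil\alpha\rceil$ factors are differentiated or differenced, and the others are bounded by $B$. Thus $\|q_\ell\|_\alpha\le C^{m+1}$. The same argument applies to $G_\ell$. Finally,
$$V_\ell(t,x)=\frac1{q_\ell(t,x)}\sum_{j\ge0}(1-x)^j\sum_{\tilde\ell}\int_{\mathbb S_j}q_{\tilde\ell}(t,t',1)\,\mu_{\tilde\ell}(t,t')\,dy,\qquad t'_i=x+(1-x)y_i,$$
where $\tilde\ell$ ranges over the at most $B^j$ extensions of $\ell$ by $j$ steps. The $j$th summand has norm at most $C^{m+j+1}/j!$, and $\|1/q_\ell\|_\alpha\le C^{m+1}$. ∎

*Proof of Lemma A.3.* Changing variables from jump times to relative positions has Jacobian $\Delta^m$. Therefore
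$$\Delta\sum_k\mathbb EZ_k=\sum_\gamma\Delta^{m-p}\int_{\mathbb S_\gamma}\mathsf T[qZ]\,dv.\tag{A.4}$$
There are at most $B^m$ walks with $m$ steps, and $\mathbb S_\gamma$ has volume $\prod_{i=0}^p1/n_i!$. By Lemma A.1(b,f), the norm of the right side is at most
$$C\sum_pb_{\nu,p+1}\Big(\sum_{i\ge0}\frac{(CB)^i}{i!}\Big)^{p+1}<\infty.$$
If $Z$ vanishes on simple patterns, then $m-p\ge1$ in every term, so the same bound holds after division by $\Delta$. ∎

*Proof of Lemma A.4.* A pattern of type $\eta$ with $j$ hidden cells contributes to $\Delta^{-i}\mathcal AZ$ the array
$$\Big(\prod_{l=1}^d\delta_l!\Big)\int_{\mathbb S_\gamma}\Delta^{e-i}\,\mathsf S^j[qZ]\,dv,$$
where $\mathsf S^j$ sums over the positions of the hidden cells.

The integrand has norm at most $C^{m+1}/j!$. For $j<s+2$, this follows from a bounded number of applications of Lemma A.1(e). For $j\ge s+2$, we have $e-i\ge s$, and there are at most $K^j/j!$ positions. The integrand is then bounded pointwise by $\Delta^sC^{m+1}/j!$, and Lemma A.1(a) applies.

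It remains to sum over patterns. Hidden and visible cells can be interleaved in at most $2^{d+j}$ ways. A cell with $b$ jumps allows at most $B^b$ walks and contributes volume $1/b!$. Summing over its contents, the $l$th visible cell gives a factor of at most $\delta_l!\sum_{b\ge\delta_l}C^b/b!\le C^{\delta_l}e^C$. Each hidden cell and the current cell give a factor of at most $e^C$. Since $d\le m_\eta$, the total is at most $C^{m_\eta+1}\sum_jC^j/j!$, as required.

For the lower bound, keep one pattern that has a shortest walk in each visible cell and no other jumps. It has $e=0$ and volume $\prod_l1/\delta_l!$, and $qG_k\ge c^{m_\eta+1}$ on it. ∎

*Proof of Lemma A.5.* Regularity of $q$, $G_k$ and $V_{k+1}$ follows from Lemmas A.2 and A.1(d). For fixed $(\gamma,v)$ and $x\in[0,1]$, the number of jumps before $z+x\Delta$ does not depend on $(u,z)$ or $K$. So Lemma A.1(d) also applies to $\lambda(z+x\Delta)$, and $\bar\lambda:=\int_0^1\lambda(z+x\Delta)\,dx$ is regular. Hence $\rho_k=\bar\lambda\,g(\Delta\bar\lambda)$ is regular, where $g(x)=(1-e^{-x})/x$.

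For a given pattern, $(y,z)$ is a fixed subvector of $(u,z)$, and $m_\eta\le m$. A function of the record with norm at most $C^{m_\eta+1}$ is therefore regular. This covers $\bar V_k$. By Lemmas A.4 and A.1(b,c), it also covers $\bar\rho_k=\mathcal A(G\rho)/\mathcal AG$.

Next, put $F_j:=-\Delta^{-1}\log\pi_j=\bar\rho_j\,g(\Delta\bar\rho_j)$, where now $g(x)=-x^{-1}\log(1-x)$ on $[0,1-e^{-B}]$. As a function of its record, $F_j$ has norm at most $C^{m_\eta+1}$. Split
$$-\log\Pi_{k+1}=\Delta\sum_{j\le k}F_j$$
into the $p+1$ terms with $j\Delta\in\{u_1,\dots,u_p,z\}$ and the $p+1$ sums over the gaps preceding these points. Within each gap the type of $H_j$ is fixed, so Lemma A.1(e) applies. Thus $-\log\Pi_{k+1}$ is regular. It lies in $[0,B]$, so its exponential is regular.

On a simple pattern, $\eta=\ell$, $y=u$, and $|t_i-u_i|\le\Delta$. Hölder continuity gives the bound for $V$ in (A.1). It also shows that $\lambda(x)$ and $\rho_k$ are within $C^{m+1}\Delta^{\beta\wedge1}$ of $\lambda_\ell(u,z)$. Every other pattern of this type has $e\ge1$. By Lemma A.4, these other patterns account for a fraction of at most $C^{m+1}\Delta$ of $\mathcal AG$. Since $\rho_k\in[0,B]$, the weighted average $\bar\rho_k$ is also within $C^{m+1}\Delta^{\beta\wedge1}$ of $\lambda_\ell(u,z)$. ∎

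## B Proofs of the estimation results

Backward induction on $k$ gives $\mathbb E[w_KY\mid H_k]=\tau_k\,\mathbb E[w_k\mid H_k]$ for $k<K$. The same argument with $Y=1$ gives $\mathbb E[w_K\mid H_k]=\mathbb E[w_k\mid H_k]$. Since $\mathbb E[w_K\mid L,Y]=W_K=G_K/\Pi_K$,
$$\theta_K=\mathbb E\tau_0,\qquad\tau_k=\frac{\mathbb E[W_KY\mid H_k]}{\mathbb E[W_K\mid H_k]}\quad(k<K).\tag{B.1}$$

*Proof of Theorem 4.1.* In Steps 1–3, fix one grid and one fold, and condition on the training data. Let $\hat\phi$ be the estimated score for a new subject.

*Step 1: the mean of the score.* Summation by parts gives
$$\hat\phi=\tau_0+\sum_k\hat w_{k+1}(\tau_{k+1}-\tau_k)+\sum_k(\hat w_{k+1}-\hat w_k)(\tau_k-\hat\tau_k).$$
The first sum has mean zero. Also $\mathbb E[\hat w_{k+1}\mid R_k,H_k]=\hat w_k\pi_k/\hat\pi_k$ and $\hat w_k\le e^B$. Hence
$$|\mathbb E\hat\phi-\theta_K|\le C\Delta\sum_k\epsilon_{\pi,k}\epsilon_{\tau,k}=O_p(\mathcal R_n).\tag{B.2}$$

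*Step 2: the true nuisance functions.* Let $k(t)$ index the cell containing $t$. By Lemma A.3 with $\nu=0$, the probability of a nonsimple pattern, averaged over $k$, is at most $C\Delta$. The same lemma and (A.1) give
$$\int_0^1\mathbb E\big\{|\bar\rho_{k(t)}-\lambda(t)|+|\bar V_{k(t)}-V(t)|+|\bar V_{k(t)}-V_{k(t)}|\big\}\,dt\le C\Delta^{s\wedge1}.$$
Since $\log\pi_k=-\Delta\bar\rho_k+O(\Delta^2)$ and $W_K\in[e^{-B},e^B]$, it follows that $\mathbb E|W_K-1|\le C\Delta^{s\wedge1}$. By (B.1) and the identity $\mathbb E[Y\mid H_k]=\mathbb E[V_k\mid H_k]$,
$$\mathbb E|\tau_k-\bar V_k|\le e^B\,\mathbb E|W_K-1|+\mathbb E|V_k-\bar V_k|.$$
Therefore $\int_0^1\mathbb E|\tau_{k(t)}-V(t)|\,dt\le C\Delta^{s\wedge1}$.

*Step 3: the limit of the score.* With $\hat\rho_k:=(1-\hat\pi_k)/\Delta$, formula (4.1) becomes
$$\hat\phi=\frac{R_KY}{\hat\Pi_K}+\int_0^1\frac{\hat\tau_{k(t)}}{\hat\Pi_{k(t)+1}}\big[d\mathbb 1\{D\le t\}-R_{k(t)}\hat\rho_{k(t)}\,dt\big].$$
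We compare this with $\phi^*$ term by term. Given $(L,Y)$, the density of $D$ on $[0,1]$ is at most $B$. The indicators $R_{k(t)}$ and $\mathbb 1\{D>t\}$ differ on an interval of length at most $\Delta$. Moreover,
$$\sup_t\Big|\frac1{\hat\Pi_{k(t)+1}}-\frac1{G(t)}\Big|\le C\Delta+C\int_0^1|\hat\rho_{k(t)}-\lambda(t)|\,dt.$$
Together with Step 2, these facts give
$$\mathbb E|\hat\phi-\phi^*|\le C\Delta^{s\wedge1}+C\Delta\sum_k(\epsilon_{\pi,k}+\epsilon_{\tau,k})=o_p(1).$$
Both scores are bounded by a constant, so $\|\hat\phi-\phi^*\|=o_p(1)$.

*Step 4: conclusion.* By Chebyshev's inequality, conditionally on the training data, the centered average of $\hat\phi-\phi^*$ over the evaluation fold is $o_p(n^{-1/2})$. Also $\mathbb E[\phi^*\mid L,Y]=Y$, so $\mathbb E\phi^*=\theta$. Sum over folds and grids, and use $\sum_j\omega_j=1$, (B.2) and Theorem 3.2. This proves the expansion.

Markov's inequality gives $n^{-1}\sum_i(\hat\phi_i-\phi_i^*)^2=o_p(1)$, which implies consistency of $\hat\sigma^2$. The normal limit follows from Lindeberg's theorem, because $\phi^*$ is uniformly bounded. ∎

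*Proof of Theorem 4.2.* The laws in the proof of Theorem 3.3(a) belong to $\mathcal P_1$, so the risk is at least $cK^{-\kappa}$. For the bound $cn^{-1/2}$, apply Le Cam's two-point method with $Y$ independent of $(L,D)$ and Bernoulli with mean $1/2$ or $1/2+1/(4\sqrt n)$.

For the upper bound, let $\hat\pi_k(h)$ be the fraction with $R_{k+1}=1$ among the subjects with $R_k=1$ and $H_k=h$. Put $\hat w_{ik}:=R_{ik}/\prod_{j<k}\hat\pi_j(H_{ij})$, interpreted as zero if $R_{ik}=0$. Define $\check\theta_K:=n^{-1}\sum_i\hat w_{iK}Y_i$. We show that
$$\mathbb E|\check\theta_K-\theta_K|\le Cn^{-1/2}+C\exp(-cnK^{-M}).\tag{B.3}$$

*Step 1: the weights.* Condition on all the data of subject 1, with $R_{1k}=1$. For $j\le k$, let $N_j$ be the number of other subjects who are still on the regime at visit $j$ and share that subject's record. Let $X_j$ count those among them who depart in the next cell. For $j<k$,
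$$\frac1{\hat\pi_j(H_{1j})}=1+\frac{X_j}{N_j-X_j+1}.$$
Given the other subjects' data through visit $j$, $X_j$ is binomial with parameters $N_j$ and $1-\pi_j$. Put $o:=(1-\pi_j)/\pi_j\le C\Delta$. Shifting the index in the binomial sums gives the conditional bounds
$$\mathbb E\frac{X_j}{N_j-X_j+1}\le o,\qquad\mathbb E\frac{X_j(X_j-1)}{(N_j-X_j+1)(N_j-X_j+2)}\le o^2.$$
The conditional second moment of $1/\hat\pi_j$ is thus at most $1+3o+2o^2\le1+C\Delta$. Iterating over $j$,
$$\mathbb E[\hat w_{1k}^2\mid\text{data of subject 1}]\le CR_{1k}.\tag{B.4}$$

*Step 2: a decomposition.* Let $J_{ik}$ indicate that all subjects at risk with record $H_{ik}$ depart in the next cell. In any other group with a common record, the total weight is the same at steps $k$ and $k+1$. Since the initial state is nonrandom, $\tau_0=\theta_K$, and telescoping gives
$$\check\theta_K-\theta_K=\frac1n\sum_{k,i}\hat w_{i,k+1}(\tau_{i,k+1}-\tau_{ik})-\frac1n\sum_{k,i}\hat w_{ik}\tau_{ik}J_{ik}.$$

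Given all data through visit $k$ and all $R_{i,k+1}$, the terms of the first sum with index $k$ are independent and centered. By (B.4), the first average has second moment at most
$$\frac Cn\sum_k\mathbb E[R_{k+1}(\tau_{k+1}-\tau_k)^2]\le\frac Cn.$$
The last inequality holds because the variables $R_{k+1}(\tau_{k+1}-\tau_k)$ are martingale differences whose sum lies in $[-1,1]$.

For the second average, put $b:=1-e^{-B}<1$. Given the data through visit $k$, with $R_{1k}=1$, the mean of $J_{1k}$ is $(1-\pi_k)^{N_k+1}\le B\Delta b^{N_k}$. By Lemma A.4, every possible record satisfies $\mathbb P(R_k=1,H_k=h)\ge c\Delta^M$. Since $N_k$ is binomial given subject 1's record, its conditional moment satisfies $\mathbb Eb^{2N_k}\le C\exp(-cn\Delta^M)$. The Cauchy–Schwarz inequality and (B.4) give $\mathbb E[\hat w_{1k}J_{1k}]\le C\Delta\exp(-cn\Delta^M)$. Summing over $k$ proves (B.3).

*Step 3: extrapolation.* Let $K'$ be the largest power of two not exceeding $\min\{K,(n/\log^2(en))^{1/M}\}$. If $K'\ge2^{r-1}$, use the estimator $\sum_j\omega_j\check\theta_{K'/2^j}$. By (B.3) and Theorem 3.2, its risk is at most
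$$C\big\{n^{-1/2}+e^{-c\log^2(en)}+K^{-\kappa}+(\log^2(en)/n)^{\kappa/M}\big\}\le C(n^{-1/2}+K^{-\kappa}),$$
because $\kappa>M/2$. In the remaining case, $n$ or $K$ is bounded by a constant, and the estimator $1/2$ suffices. ∎
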